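\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil #1 \right\rceil}

\title{Long independent transversals in Latin squares over sparse matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Chappell, and later Kotlar and Ziv, conjectured that every $n \times n$ array whose rows and columns are independent
  in a matroid has an independent partial transversal of size $n-1$.
  The best known lower bound is the bound $n - \sqrt{n}$ of Aharoni, Kotlar and Ziv.
  By extending the argument of Hatami and Shor for ordinary Latin squares, we improve this to $n - O((\log n)^2)$
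  for every minor-closed class of matroids that contains neither all graphic matroids nor all matroids of rank two,
  and for every class of bounded branch-width.
  For an arbitrary matroid, we improve the exponent $1/2$ whenever the array has at most $n^{3/2 - \varepsilon}$ different entries.
  The conjecture itself remains open.
\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

Let $M$ be a matroid. An $n \times n$ array of elements of $M$ is a \textit{matroidal Latin square} of order $n$ over $M$
if the entries of each row, and of each column, are distinct and form an independent set.
A \textit{partial transversal} is a set of cells no two of which share a row or a column, and we say that it is
\textit{independent} if its entries are distinct and form an independent set.
When $M$ is the free matroid on $n$ symbols, these are the usual Latin squares and their partial transversals with no repeated symbol.

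For ordinary Latin squares, the Ryser--Brualdi--Stein conjecture predicts such a partial transversal of size $n-1$.
Woolbright \cite{w} and, independently, Brouwer, de Vries \& Wieringa \cite{bvw} found one of size $n - \sqrt{n}$.
Then Hatami \& Shor \cite{hs}, correcting an argument of Shor \cite{s}, obtained $n - O((\log n)^2)$.
This stood until Keevash, Pokrovskiy, Sudakov \& Yepremyan \cite{kpsy} proved the bound $n - O(\log n/\log\log n)$,
and finally Montgomery \cite{m} reached $n-1$ for all large $n$.
The following generalization was proposed by Chappell \cite{c} and by Kotlar \& Ziv \cite{kz};
see B\'erczi, Kir\'aly, Yamaguchi \& Yokoi \cite{bkyy} for a recent account.
\begin{conjecture}\label{ckz}
  Every matroidal Latin square of order $n$ has an independent partial transversal of size $n-1$.
\end{conjecture}
Kotlar \& Ziv proved the lower bound $\ceiling{2n/3}$ and showed that $n-1$ cannot be replaced by $n$, even when $n$ is odd.
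Later Aharoni, Kotlar \& Ziv \cite{akz} carried the argument of \cite{bvw, w} over to matroids.
\begin{theorem}\label{akz_t}
  Every matroidal Latin square of order $n$ has an independent partial transversal of size at least $n - \sqrt{n}$.
\end{theorem}
As far as we know, none of the later bounds for Latin squares has been extended to this setting.
In this paper, we extend the bound of Hatami \& Shor to a large family of matroids.
Call a matroid \textit{$h$-sparse} if every set of pairwise non-parallel non-loop elements that has rank $\rho$ has at most $h\rho$ elements.
\begin{theorem}\label{sparse}
  Every matroidal Latin square of order $n \ge 2$ over an $h$-sparse matroid has an independent partial transversal
  of size at least $n - 480h(\log n)^2$.
\end{theorem}
The case $h = 1$ is the theorem of Hatami \& Shor with a worse constant.
Theorem~\ref{sparse} applies, for example, when each row is an ordering of one of $h$ given bases of an arbitrary matroid.
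It also gives the first half of our next result, which covers the cographic matroids and
the cycle matroids of graphs that exclude a fixed minor.
\begin{theorem}\label{classes}
  Let $\mathcal{M}$ be a class of matroids such that one of the following holds.
  \begin{enumerate}[label=(\alph*), noitemsep]
    \item\label{minor} $\mathcal{M}$ is minor-closed, and it contains neither all graphic matroids nor all simple matroids of rank two.
    \item\label{width} The members of $\mathcal{M}$ have bounded branch-width.
  \end{enumerate}
  Then there is a constant $C$ such that every matroidal Latin square of order $n$ over a member of $\mathcal{M}$
  has an independent partial transversal of size at least $n - C(\log n)^2$.
\end{theorem}
Without any assumption on the matroid, we get a bound in terms of the number of different entries.
It improves the exponent in Theorem~\ref{akz_t} when this number is at most $n^{3/2 - \varepsilon}$.
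\begin{theorem}\label{few}
  There is an absolute constant $C$ such that every matroidal Latin square of order $n$ whose entries lie in $p$ parallel classes
  has an independent partial transversal of size at least $n - Cp^{1/3}(\log n)^{2/3}$.
\end{theorem}

We deduce these three results from the following theorem, which holds for all matroids
and allows the rows and columns to be slightly dependent.
\begin{theorem}\label{chain}
  Let $n \ge 2$, $d \ge 0$ and $q \ge 1$ be integers, and consider an $n \times n$ array of elements of a matroid
  in which every row and every column has rank at least $n - d$.
  Suppose that a largest independent partial transversal has size $n - k$, where
  \begin{equation*}
    k \ge 4d + 60q(\log n)^2.
  \end{equation*}
  Then the restriction of the matroid to the entries has flats $S_0 \supset S_1 \supset \dotsb \supset S_q$ such that, for every $i \in [q]$,
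  \begin{equation*}
    \rk(S_{i-1} \setminus S_i) > \max\left\{\frac{\rk(S_0)}{8}, \frac{k^2}{256}\right\}.
  \end{equation*}
\end{theorem}
The framework of our proof is due to Shor \cite{s} and Hatami \& Shor \cite{hs}:
one closes a largest partial transversal under a simple exchange, and compares the nested families obtained by withholding unused rows and columns.
Their count relies on the fact that removing $u$ symbols from a Latin square affects only $u$ cells of each column.
This fails for matroids, where passing from a flat to one of its hyperplanes can remove almost all of a column.
We therefore measure the difference of two flats by its rank, rather than by the difference of their ranks.
Theorem~\ref{chain} says that the count can only break down if this rank is large many times in a row.

We stress that we do not prove Conjecture~\ref{ckz}, and that we do not improve Theorem~\ref{akz_t} for every matroid.
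The cycle matroid of $K_n$ has a chain as in Theorem~\ref{chain} of length about $n/2$, obtained by deleting one vertex at a time,
so our method gives nothing new for an array that uses all of its elements.

\subsection{Definitions and notation}

We follow Oxley \cite{o} for matroid terminology, and we write $\rk$ for rank and $\cl$ for closure.
We regard the cells of an array as the elements of a matroid, the rank of a set of cells being the rank of its set of entries.
Thus equal entries are treated as parallel elements, and flats of cells correspond to flats of entries.
We write $T + e$ for $T \cup \{e\}$ and $T - e$ for $T \setminus \{e\}$.
If $T$ is independent and $e \in \cl(T) \setminus T$, we let $C(e,T)$ be the unique circuit in $T + e$.
Recall that, for every $f \in C(e,T) - e$, the set $T + e - f$ is independent and has the same closure as $T$.

A \textit{line} is a row or a column, and $(x,y)$ is the cell in row $x$ and column $y$.
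A set of cells \textit{misses} a line if it contains no cell of that line.
We let $[q] = \{1, \dotsc, q\}$, the parameter $h$ is always a positive integer, and $\log$ denotes the logarithm to base $2$.

\section{Proof of Theorem~\ref{chain}}

Throughout this section, we fix an array as in Theorem~\ref{chain}.
A line has nullity at most $d$, and hence so does each of its subsets. That is,
\begin{equation}\label{nullity}
  |U| \le \rk(U) + d \qquad \text{whenever $U$ is contained in a line.}
\end{equation}

Call an independent partial transversal of size $n - k$ \textit{optimal}.
Suppose that $T$ is optimal and misses both lines through a cell $e$.
Then $T + e$ is a larger partial transversal, so $e \in \cl(T)$.
Hence, for every $f \in C(e,T) - e$, the set $T' = T + e - f$ is optimal, and we say that $T'$ arises from $T$ by a \textit{swap}.
Note that $T'$ misses both lines through $f$ and that $C(f,T') = C(e,T)$, so $T$ also arises from $T'$ by a swap.

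Let $0 \le j \le k$, and let $X$ be a set of rows and $Y$ a set of columns with $|X| = |Y| = n - k + j$.
Consider the graph whose vertices are the optimal subsets of $X \times Y$ and whose edges are the swaps.
If $\mathcal{T}$ is the vertex set of a component of this graph, we call $\Sigma = (X,Y,\mathcal{T})$ a \textit{system of order $j$}.
Systems exist for every $0 \le j \le k$.
Let $R(\Sigma)$ be the set of rows in $X$ that are missed by at least one member of $\mathcal{T}$,
and let $K(\Sigma)$ be the corresponding set of columns in $Y$. Finally, let
\begin{equation*}
  W(\Sigma) = \bigcap_{T \in \mathcal{T}} T
\end{equation*}
be the set of cells that are never swapped out.

\begin{lemma}\label{system}
  Let $\Sigma = (X,Y,\mathcal{T})$ be a system of order $j$.
  \begin{enumerate}[label=(\alph*), noitemsep]
    \item\label{flat} The flat $S(\Sigma) = \cl(T \setminus W(\Sigma))$ is the same for every $T \in \mathcal{T}$.
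    \item\label{cell} If a member of $\mathcal{T}$ misses both $x \in X$ and $y \in Y$, then $(x,y) \in S(\Sigma)$.
    \item\label{count} $|R(\Sigma)| = |K(\Sigma)| = \rk(S(\Sigma)) + j$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $W = W(\Sigma)$, and suppose that $T \in \mathcal{T}$ misses both lines through $e \in X \times Y$.
  For every $f \in C(e,T) - e$ we have $T + e - f \in \mathcal{T}$, so $f \notin W$.
  Therefore $C(e,T) \subseteq (T \setminus W) + e$.
  It follows that $e \in \cl(T \setminus W)$, and that $(T \setminus W) + e - f$ has the same closure as $T \setminus W$ for every such $f$.
  Since $\mathcal{T}$ is connected by swaps, this proves \ref{flat} and \ref{cell}.

  For \ref{count}, fix $T \in \mathcal{T}$. A row that meets $W$ is not in $R(\Sigma)$.
  Any other row $x \in X$ is either missed by $T$ or contains a cell $f \in T \setminus W$.
  In the second case some sequence of swaps in $\mathcal{T}$ removes $f$, and $x$ is missed immediately after $f$ is removed.
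  In both cases $x \in R(\Sigma)$, so
  \begin{equation*}
    |R(\Sigma)| = |X| - |W| = |T \setminus W| + j = \rk(S(\Sigma)) + j.
  \end{equation*}
  The same argument applies to the columns.
\end{proof}

We call $|\Sigma| = |R(\Sigma)| = |K(\Sigma)|$ the \textit{size} of $\Sigma$.
We say that a system $\Sigma'$ is a \textit{reduction} of $\Sigma$ if its order is one less than that of $\Sigma$ and
\begin{equation*}
  R(\Sigma') \subsetneq R(\Sigma), \qquad K(\Sigma') \subsetneq K(\Sigma) \qquad \text{ and } \qquad S(\Sigma') \subseteq S(\Sigma).
\end{equation*}

\begin{lemma}\label{reduction}
  Let $\Sigma$ be a system of order $j \ge 1$.
  \begin{enumerate}[label=(\alph*), noitemsep]
    \item\label{row} For every $x \in R(\Sigma)$, there is a reduction $\Sigma'$ of $\Sigma$ with $\{x\} \times K(\Sigma') \subseteq S(\Sigma)$.
    \item\label{column} For every $y \in K(\Sigma)$, there is a reduction $\Sigma'$ of $\Sigma$ with $R(\Sigma') \times \{y\} \subseteq S(\Sigma)$.
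  \end{enumerate}
\end{lemma}
\begin{proof}
  By symmetry, it is enough to prove \ref{row}. Let $\Sigma = (X,Y,\mathcal{T})$.
  Pick $T \in \mathcal{T}$ that misses $x$, and pick one of the $j$ columns $y \in Y$ that $T$ misses.
  Let $\Sigma' = (X - x, Y - y, \mathcal{T}')$ be the system of order $j - 1$ with $T \in \mathcal{T}'$.
  Then $\mathcal{T}' \subseteq \mathcal{T}$, so $R(\Sigma') \subseteq R(\Sigma) - x$ and $K(\Sigma') \subseteq K(\Sigma) - y$, where $y \in K(\Sigma)$.
  We also have $W(\Sigma') \supseteq W(\Sigma)$, and so
  $S(\Sigma') = \cl(T \setminus W(\Sigma')) \subseteq S(\Sigma)$.
  Hence $\Sigma'$ is a reduction of $\Sigma$.
  If $y' \in K(\Sigma')$, then some member of $\mathcal{T}'$ misses $y'$.
  This member also misses $x$ and belongs to $\mathcal{T}$, so $(x,y') \in S(\Sigma)$ by Lemma~\ref{system}\ref{cell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chain}]
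  For $0 \le j \le k$, let $n_j$ be the smallest size of a system of order $j$.

  \begin{claim}\label{quadratic}
    If $k/2 \le j \le k$, then $n_j \ge k^2/32 \ge 8d$.
  \end{claim}
  \begin{proof}
    Let $1 \le i \le k$ and let $\Sigma$ be a system of order $i$ and size $n_i$.
    By Lemma~\ref{reduction}\ref{row}, some row has at least $n_{i-1}$ cells in $S(\Sigma)$.
    This flat has rank $n_i - i$ by Lemma~\ref{system}\ref{count}, so \eqref{nullity} gives $n_i \ge n_{i-1} + i - d$.
    Because $d \le k/4$, we have $j - d \ge k/4$, and summing over $d < i \le j$ gives
    \begin{equation*}
      n_j \ge \frac{(j-d)^2}{2} \ge \frac{k^2}{32}.
    \end{equation*}
    The second inequality holds since $k^2 \ge (4d + 60)^2 \ge 960d$.
  \end{proof}

  Let $t = \ceiling{2\log n} + 1$ and $s = \ceiling{6 \log n}$.
  As $n \ge 2$, we have $t \le 4\log n$ and $s \le 7 \log n$, so
  \begin{equation}\label{parameters}
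    sqt \le 28q(\log n)^2 \le k/2, \qquad (3/2)^{t-1} > n \qquad \text{ and } \qquad (8/7)^s > n.
  \end{equation}

  \begin{claim}\label{window}
    There exists $\ell$ with $k/2 + qt \le \ell \le k$ such that $n_{\ell - qt} \ge \frac{7}{8} n_\ell$.
  \end{claim}
  \begin{proof}
    By \eqref{parameters}, the numbers $k, k - qt, \dotsc, k - (s-1)qt$ all lie in this range.
    If the inequality fails for each of them, then $n_k > (8/7)^s n_{k - sqt} > n$, since $n_{k - sqt} \ge 1$ by Claim~\ref{quadratic}.
    But no system has size larger than $n$.
  \end{proof}

  Fix such an $\ell$, let $N = n_\ell$, and fix a system $\Sigma^*$ of order $\ell$ and size $N$.
  Call a system a \textit{descendant} if it is obtained from $\Sigma^*$ by a sequence of at most $qt$ reductions.
  By Lemma~\ref{reduction}, any descendant can be reduced further until its order is $\ell - qt$, and reductions decrease the size.
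  Therefore, Claims~\ref{quadratic} and~\ref{window} imply that
  \begin{equation}\label{stable}
    d \le N/8 \qquad \text{ and } \qquad 7N/8 \le |\Sigma| \le N \quad \text{for every descendant $\Sigma$.}
  \end{equation}

  The next claim is the main step of the proof.
  \begin{claim}\label{layer}
    Let $\Sigma$ be a descendant of order at least $\ell - (q-1)t$.
    Then there is a system $\Sigma'$, obtained from $\Sigma$ by $t$ reductions, such that
    $\rk(S(\Sigma) \setminus S(\Sigma')) > N/8$.
  \end{claim}
  \begin{proof}
    We construct descendants $\Sigma = \Sigma_0, \Sigma_1, \dotsc, \Sigma_t$, and we write
    \begin{equation*}
      R_i = R(\Sigma_i), \qquad K_i = K(\Sigma_i), \qquad F_i = S(\Sigma_i) \qquad \text{ and } \qquad D_i = K_0 \setminus K_i.
    \end{equation*}
    Given $\Sigma_i$ with $i < t$, choose $x_i \in R_i$ so that
    \begin{equation*}
      g_i = |\{y \in D_i : (x_i, y) \in F_i\}|
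    \end{equation*}
    is as large as possible. By Lemma~\ref{reduction}\ref{row}, we can let $\Sigma_{i+1}$ be a reduction of $\Sigma_i$
    with $\{x_i\} \times K_{i+1} \subseteq F_i$.
    The sets $K_{i+1}$ and $D_i$ are disjoint, so the row $x_i$ has at least $|K_{i+1}| + g_i$ cells in $F_i$.
    The order of $\Sigma_i$ is at least $k/2 \ge d$, so \eqref{nullity} and Lemma~\ref{system}\ref{count} give
    \begin{equation*}
      |K_{i+1}| + g_i \le \rk(F_i) + d \le |K_i|.
    \end{equation*}
    In other words,
    \begin{equation}\label{growth}
      |D_{i+1}| \ge |D_i| + g_i.
    \end{equation}

    We show that $\Sigma' = \Sigma_t$ is as required. Assume instead that $\rk(F_0 \setminus F_t) \le N/8$.
    Let $0 \le i < t$ and $y \in D_i$.
    Since $y \in K_0$, we can apply Lemma~\ref{reduction}\ref{column} to $\Sigma_0$ and $y$.
    The resulting reduction is a descendant, so by \eqref{stable} at least $7N/8$ cells of $R_0 \times \{y\}$ lie in $F_0$.
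    Those that do not lie in $F_i$ belong to $F_0 \setminus F_t$, so by \eqref{nullity} there are at most $N/8 + d \le N/4$ of them.
    Moreover, $|R_0 \setminus R_i| \le N/8$ by \eqref{stable}. Hence
    \begin{equation*}
      |(R_i \times \{y\}) \cap F_i| \ge \frac{7N}{8} - \frac{N}{4} - \frac{N}{8} = \frac{N}{2}.
    \end{equation*}
    Summing over $y \in D_i$, we see that at least $N|D_i|/2$ cells of $R_i \times D_i$ lie in $F_i$.
    As $|R_i| \le N$, the choice of $x_i$ gives $g_i \ge |D_i|/2$.
    With \eqref{growth}, this shows that $|D_{i+1}| \ge \frac{3}{2}|D_i|$.
    Since $\Sigma_1$ is a reduction of $\Sigma_0$, we have $|D_1| \ge 1$, and so $|D_t| \ge (3/2)^{t-1} > n$ by \eqref{parameters}.
    This is impossible, because $D_t$ is a set of columns.
  \end{proof}

  Starting from $\Sigma^{(0)} = \Sigma^*$, apply Claim~\ref{layer} a total of $q$ times to obtain descendants
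  $\Sigma^{(1)}, \dotsc, \Sigma^{(q)}$, where $\Sigma^{(i)}$ has order $\ell - it$.
  The flats $S_i = S(\Sigma^{(i)})$ are nested, and $\rk(S_{i-1} \setminus S_i) > N/8$ for every $i \in [q]$.
  Finally, $N \ge \rk(S_0)$ by Lemma~\ref{system}\ref{count} and $N \ge k^2/32$ by Claim~\ref{quadratic}, which proves the theorem.
\end{proof}

\section{Long independent transversals}

In this section we apply Theorem~\ref{chain} with $d = 0$.
In each proof, we consider a matroidal Latin square of order $n$ whose largest independent partial transversal has size $n - k$.
If $n = 1$ then $k = 0$, so we assume that $n \ge 2$.

Given flats $S_0 \supset S_1 \supset \dotsb \supset S_q$, we call the sets $L_i = S_{i-1} \setminus S_i$ the \textit{layers} of the chain.
An element of $L_i$ is not spanned by $L_{i+1} \cup \dotsb \cup L_q$, because this union lies in the flat $S_i$. Therefore,
\begin{equation}\label{layers}
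  \text{any elements chosen from distinct layers form an independent set.}
\end{equation}
In particular, if we take a basis of each layer, then their union consists of $\sum_{i \in [q]} \rk(L_i)$ pairwise non-parallel non-loop elements of $S_0$.

\begin{proof}[Proof of Theorem~\ref{sparse}]
  If $k \ge 480h(\log n)^2$, then Theorem~\ref{chain} applies with $q = 8h$.
  The flat $S_0$ then contains
  \begin{equation*}
    \sum_{i \in [q]} \rk(L_i) > \frac{q}{8}\rk(S_0) = h \rk(S_0)
  \end{equation*}
  pairwise non-parallel non-loop elements, which is impossible in an $h$-sparse matroid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{few}]
  A single row meets $n$ parallel classes, so $p \ge n$, and hence $(\log n)^2 = O(p^{1/3}(\log n)^{2/3})$.
  We may therefore assume that $k \ge 60(\log n)^2$. Apply Theorem~\ref{chain} with
  \begin{equation*}
    q = \floor{\frac{k}{60(\log n)^2}} \ge \frac{k}{120(\log n)^2}.
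  \end{equation*}
  We get
  \begin{equation*}
    p \ge \sum_{i \in [q]} \rk(L_i) > \frac{qk^2}{256} \ge \frac{k^3}{30720(\log n)^2},
  \end{equation*}
  and so $k < 32p^{1/3}(\log n)^{2/3}$.
\end{proof}

For the first half of Theorem~\ref{classes}, we use the following theorem of Geelen \& Whittle \cite{gw},
which is the linear case of the growth rate theorem \cite{gkw}.
\begin{lemma}\label{growth_rate}
  If a minor-closed class of matroids contains neither all graphic matroids nor all simple matroids of rank two,
  then there is an integer $h$ such that every simple matroid of rank $\rho$ in the class has at most $h\rho$ elements.
\end{lemma}

Matroids of bounded branch-width can contain arbitrarily long lines, so they need not be sparse.
For them we use the following lemma in place of counting points.
\begin{lemma}\label{peeling}
  Suppose that every set $U$ of positive rank in a matroid has a subset $D$ with $\rk(D) \le h$ and $\rk(U \setminus D) < \rk(U)$.
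  Then the layers of every chain of flats $S_0 \supset \dotsb \supset S_q$ satisfy $\sum_{i \in [q]} \rk(L_i) \le h^2 \rk(S_0)$.
\end{lemma}
\begin{proof}
  We show by induction on $\rk(U)$ that $\sum_{i \in [q]} \rk(U \cap L_i) \le h^2 \rk(U)$ for every $U \subseteq S_0$.
  This is clear when $\rk(U) = 0$. Otherwise, let $D \subseteq U$ be as in the statement.
  By \eqref{layers}, the set $D$ meets at most $h$ layers, and each of these intersections has rank at most $h$. Hence
  \begin{equation*}
    \sum_{i \in [q]} \rk(U \cap L_i) \le \sum_{i \in [q]} \rk((U \setminus D) \cap L_i) + \sum_{i \in [q]} \rk(D \cap L_i)
    \le h^2(\rk(U) - 1) + h^2. \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classes}]
  In case \ref{minor}, every simple restriction of a member of $\mathcal{M}$ is in $\mathcal{M}$.
  So Lemma~\ref{growth_rate} gives an $h$ such that all members of $\mathcal{M}$ are $h$-sparse, and Theorem~\ref{sparse} applies.

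  In case \ref{width}, let $b \ge 1$ be an upper bound on the branch-width.
  We check the hypothesis of Lemma~\ref{peeling} with $h = 2b$. Let $U$ be a set of positive rank.
  If $\rk(U) \le 2b$, we can take $D = U$, so assume that $\rk(U) > 2b$.
  Branch-width does not increase under restriction. Thus there is a rooted binary tree with leaf set $U$
  such that the set $A$ of leaves below any node satisfies
  \begin{equation*}
    \rk(A) + \rk(U \setminus A) - \rk(U) \le b - 1.
  \end{equation*}
  Let $D$ be minimal among these sets $A$ subject to $\rk(D) \ge b$.
  Then $D$ is a single element or the union of two sets of rank less than $b$, so $\rk(D) \le 2b$.
  The inequality above gives $\rk(U \setminus D) < \rk(U)$, as needed.

  If $k \ge 480h^2(\log n)^2$, then Theorem~\ref{chain} with $q = 8h^2$ gives a chain with $\sum_{i \in [q]} \rk(L_i) > h^2\rk(S_0)$.
  This contradicts Lemma~\ref{peeling}, applied to the restriction of the matroid to the entries.
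  Hence we can take $C = 1920b^2$.
\end{proof}

\end{document}
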